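\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{hyp}{Hypothesis}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zb}{\bar{\mathbb{Z}}_p}
\newcommand{\Qb}{\bar{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sKk}{\mathfrak{s}_{K/k}}
\newcommand{\SKk}{\mathfrak{S}_{K/k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Gal}{Gal}
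\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ann}{ann}
\newenvironment{pf}[1][Proof]{\par\noindent\textsc{#1}\ \ }{\hspace*{\fill}$\Box$\par\vspace{1ex}}

\begin{document}
\title{On the Integrality of Twisted Zeta-Values at $s=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $k$ be a totally real field of degree $d$ and $K$ a finite abelian extension of $k$ with
group $G$. The partial zeta-functions of $K/k$ are the coefficients of
$\Theta_{K/k}(s)=\prod_v(1-Nv^{-s}\sigma_v\inv)\inv$, where $v$ runs over the primes of $k$
unramified in $K$. By Siegel and Klingen, $\Theta_{K/k}(0)$ lies in $\Q G$. Its denominators are
controlled by the group $\mu(K)$ of roots of unity in $K$, through the classical inclusion
\begin{equation}\label{eq:classical}
\ann_{\Z G}(\mu(K))\,\Theta_{K/k}(0)\subset\Z G
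\end{equation}
of Cassou-Nogu\`es~\cite{CN} and Deligne--Ribet~\cite{DR}.

In~\cite{So1} Solomon found a $p$-adic counterpart of~(\ref{eq:classical}) for the function
$\Phi_{K/k}(s)$ formed from the \emph{twisted} zeta-functions. Multiplying its value at $s=0$ by
$p$-adic regulators of semilocal units, he defined a submodule $\SKk$ of $\Q_pG$. Write
$\delta(K/k)$ for the number of primes of $k$ above $p$ that are unramified in $K$. His main
result, \cite[Thm.~4.1]{So1}, is that
\begin{equation}\label{eq:main}
\SKk\subset p^{\delta(K/k)}\Z_pG
\end{equation}
if $p$ is odd and splits completely in $k$, and if moreover either $p\nmid|\mu(K)|$ or some prime
not dividing $p$ ramifies in $K/k$. The proof takes fifteen lemmas. It passes to auxiliary
ray-class fields, adapts a cone decomposition of Colmez, constructs from it a family of
$d$-variable power series obeying distribution relations, and pairs these with one-variable series
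attached to the units.

We give a short proof of~(\ref{eq:main}) which treats one prime of $k$ at a time. We first observe
that $\Phi_{K/k}$ has an Euler product. Its factor at a ramified prime above $p$ is not integral,
and neither, in general, is the logarithm of a unit at that prime. However, one identity between
classical Gauss sums shows that their product is a combination of two elements: the norm element
of the inertia group, and the usual Euler factor \emph{multiplied by an annihilator of $\mu(K)$}.
Multiplying out, we are left with terms to which~(\ref{eq:classical}) applies, for subfields of
$K$. The alternative in Solomon's hypotheses is never used, so we also obtain his Conjecture~5.2,
which asserts~(\ref{eq:main}) for every odd $p$ that splits completely in $k$.

The closest later work known to us is Solomon's sequel~\cite{So2}. It formulates an integrality
conjecture without the splitting hypothesis and proves it when $p\nmid|G|$
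(using~(\ref{eq:classical})), when $k=\Q$ and, under a technical condition, when $K/\Q$ is abelian.
It also reports A.~Jones' deduction of a refinement from a case of the Equivariant Tamagawa Number
Conjecture. The minus part of the latter is now known at $s=0$ (see~\cite{DKS}), and
Atsuta~\cite{At} has transferred it to positive integers under a condition on the ramification
at~$p$. It may well be possible to reach~(\ref{eq:main}) along those lines, but they rest on far
deeper results than any needed here.

Several of our tools are borrowed. The Euler product comes from the idelic unfolding of Tate's
thesis~\cite{Ta}. The expansion~(\ref{eq:log}) of a logarithm is Coleman's device~\cite{Co1}, used
in the same way in~\cite[Lemma~4.7]{So1}, and the trace relation~(\ref{eq:trace}) is familiar from
Coleman's exact sequence for local units~\cite{Co2}. Modules generated by inertial norms and Euler
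factors occur in Sinnott's work on Stickelberger ideals~\cite{Si} and, over totally real fields, in
Greither's~\cite{Gr}.

Section~\ref{sec:euler} contains the Euler product and Section~\ref{sec:map} the definition of
$\SKk$. The theorem is stated and proved in Section~\ref{sec:int}, and Section~\ref{sec:rem} adds
two remarks. From~\cite{So1} we take only definitions. Since Solomon's proof starts from results of
Shintani rather than from~(\ref{eq:classical}), we also include the brief derivation of the
$p$-part of~(\ref{eq:classical}) from those results.

We shall use the following notation. Number fields lie in $\bar\Q\subset\C$, and
$\be(z):=\exp(2\pi iz)$. The ring of integers, different and discriminant of $k$ are $\cO$, $\cD$
and $d_k$. The conductor of $K/k$ is $\fm=\ff\fz$, with $\ff$ an ideal and $\fz$ a set of real
places. We write $k_\fz^\times$ for the group of elements of $k^\times$ that are positive at $\fz$,
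and $E_\fm$ for the group of units in $k_\fz^\times$ congruent to $1$ modulo $\ff$. The Artin
symbol of an ideal $\fa$ is $\sigma_\fa$, and $x\mapsto x^\ast$ is the linear involution of a
group-ring that inverts the group elements. We put $w_F:=|\mu(F)|$ for a number field $F$.

The letter $v$ always denotes a finite prime of $k$. We write $\rec_v:k_v^\times\to G$ for the
local reciprocity map, normalised so that a chosen uniformiser maps to a lift $\sigma_v$ of the
arithmetic Frobenius. The inertia group is $T_v=\rec_v(\cO_v^\times)$. The sum of its elements is
$\nu_v\in\Z G$, and $e_v:=\nu_v/|T_v|$.

\section{An Euler Product for $\Phi_{K/k}(s)$}\label{sec:euler}
When the twisted zeta-functions are written out, the definition in~\cite[\S2]{So1} reads
\begin{equation}\label{eq:defPhi}
\Phi_{K/k}(s)^\ast=(d_kN\ff)^{s-1}\sum_{\fa}\
\sum_{a\in(\fa\ff\inv\cD\inv\cap\,k_\fz^\times)/E_\fm}
\be(\Tr_{k/\Q}a)\,N(a\ff\cD\fa\inv)^{-s}\,\sigma_\fa
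\end{equation}
for ${\rm Re}(s)>1$. Here $\fa$ runs through integral ideals prime to $\ff$, one from each
ray-class modulo $\fm$. We compare this function with
\[
\Omega(s):=\prod_vP_v(s)\inv,\qquad\text{where}\quad P_v(s):=1-Nv^{-s}\sigma_v\inv e_v .
\]
A character $\chi$ of $G$ sends $\Omega(s)$ to the primitive $L$-function
$L(s,\chi\inv)=\chi(\Theta_{K^{\ker\chi}/k}(s))$. Hence $\Omega(s)$ continues meromorphically and is
regular at $0$, and $\Omega(0)\in\Q G$ by Siegel--Klingen.

Put $P_v:=P_v(0)$, $n_v:=\ord_v\ff$ and $\partial_v:=\ord_v\cD$. Let $V_v$ be the group of units of
$\cO_v$ congruent to $1$ modulo $\ff\cO_v$, so that $\rec_v(V_v)=1$. If $v$ lies above $\ell$, let
$\psi_v$ be the character of $k_v$ obtained by composing $\Tr_{k_v/\Q_\ell}$, the natural map
$\Q_\ell\to\Q_\ell/\Z_\ell\subset\Q/\Z$, and $\be$. It is trivial on $\cD\inv\cO_v$, and
$\prod_v\psi_v(a)=\be(\Tr_{k/\Q}a)$ for $a\in k$. Define
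\begin{equation}\label{eq:gammav}
\gamma_v:=Nv^{-n_v}\Bigl(P_v\sum_x\psi_v(x)\rec_v(x)\inv
+[\cO_v^\times:V_v]\,\sigma_v^{\partial_v}e_v\Bigr),
\end{equation}
where $x$ runs over the classes in $k_v^\times/V_v$ with $-n_v\leq\ord_vx+\partial_v<0$. If
$v\nmid\ff$ then $\gamma_v=\sigma_v^{\partial_v}$ is an element of $G$, trivial for almost all $v$.

\begin{prop}\label{prop:euler}
We have $\Phi_{K/k}(0)^\ast=d_k\inv\,\Omega(0)\prod_v\gamma_v$.
\end{prop}
\begin{pf}
For each $\fa$ in~(\ref{eq:defPhi}) choose a finite idele $t_\fa$ which generates $\fa$ and has
component $1$ at each $v|\ff$. Put $V=\prod_vV_v$. The ray-class group modulo $\fm$ is the quotient
of the finite ideles by $k_\fz^\times V$, and $k_\fz^\times\cap V=E_\fm$. So, as $\fa$ and
$a\in k_\fz^\times/E_\fm$ vary, $x=a/t_\fa$ runs exactly once through
$\bigoplus_vk_v^\times/V_v$. Artin reciprocity gives $\sigma_\fa=\prod_v\rec_v(x_v)\inv$. The
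condition $a\in\fa\ff\inv\cD\inv$ means that $\ord_vx_v+\partial_v\geq-n_v$ for all $v$. When it
holds, $\psi_v(a)=\psi_v(x_v)$ for all $v$, because $x_v=a$ if $v|\ff$ and both sides are $1$
otherwise. The double sum in~(\ref{eq:defPhi}) is therefore $\prod_vZ_v(s)$, where
\[
Z_v(s):=\sum_{\substack{x\in k_v^\times/V_v\\ \ord_vx+\partial_v\geq-n_v}}
\psi_v(x)\rec_v(x)\inv Nv^{-(\ord_vx+\partial_v+n_v)s}.
\]
The terms with $\ord_vx+\partial_v\geq0$ have $\psi_v(x)=1$ and form a geometric series with sum
$Nv^{-n_vs}[\cO_v^\times:V_v]\sigma_v^{\partial_v}e_vP_v(s)\inv$. Thus $P_v(s)Z_v(s)$ is a
polynomial in $Nv^{-s}$. It equals $1$ for almost all $v$, and its value at $s=0$ is
$Nv^{n_v}\gamma_v$. Now write $\prod_vZ_v(s)=\Omega(s)\prod_vP_v(s)Z_v(s)$ and continue to $s=0$.
\end{pf}

\section{The Map $\sKk$}\label{sec:map}
For the rest of the paper we impose
\begin{hyp}
The prime $p$ is odd and splits completely in $k$.
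\end{hyp}
Fix an embedding $j:\bar\Q\to\Qb$. We use it, without further mention, to regard algebraic
coefficients as $p$-adic ones, and we write $\Zb$ for the ring of integers of $\Qb$. Choose
$\tau_1,\ldots,\tau_d\in\Gal(\bar\Q/\Q)$ with distinct restrictions to $k$. The embeddings
$j\tau_i$ send $k$ into $\Q_p$ and induce the $d$ distinct primes $\fp_1,\ldots,\fp_d$ above $p$.
In particular $\sqrt{d_k}\in\Z_p^\times$.

Let $M_i$ be the closure of $j\tau_i(K)$. By means of $j\tau_i$ we identify the decomposition group
of $\fp_i$ in $G$ with $\Gal(M_i/\Q_p)$, and $\rec_{\fp_i}$ with the reciprocity map of $M_i/\Q_p$.
Extend $j\tau_i$ to $\Q_p\otimes K$. For $u,u_1,\ldots,u_d$ in
$U_p(K):=(\Z_p\otimes\cO_K)^\times$ put
\begin{align*}
\lambda_i(u)&:=\sum_{\sigma\in G}\log_p(j\tau_i(\sigma u))\,\sigma\inv,\\
\sKk(u_1\wedge\ldots\wedge u_d)&:=\sqrt{d_k}\,\Phi_{K/k}(0)^\ast\det(\lambda_i(u_t))_{i,t=1}^d .
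\end{align*}
Solomon's module $\SKk$ is the image of the resulting map $\sKk$ on $\bigwedge^d_{\Z G}U_p(K)$.
Expanding the determinant and using Proposition~\ref{prop:euler}, we see that $\SKk$ lies in the
$\Z_p$-span of the elements
\begin{equation}\label{eq:Xi}
\Xi:=\Omega(0)\prod_v\gamma_v\prod_{i=1}^d\lambda_i(u_i)\qquad(u_1,\ldots,u_d\in U_p(K)).
\end{equation}
In this form the rationality property of~\cite[Prop.~3.4]{So1} is quickly recovered.

\begin{prop}\label{prop:rat}
Each $\Xi$ lies in $\Q_pG$.
\end{prop}
\begin{pf}
The coefficients of all the factors lie in $\Q_p^{\rm ab}$. Let
$\beta\in\Gal(\Q_p^{\rm ab}/\Q_p)$ be the local symbol of $p^ma$, with $m\in\Z$ and
$a\in\Z_p^\times$, and let it act on coefficients. It multiplies $\lambda_i(u_i)$ by
$\rec_{\fp_i}(p^ma)$. It also sends $\psi_v(x)$ to $\psi_v(cx)$, where the unit $c$ is $a\inv$ if
$v|p$ and $p^m$ otherwise, and so it multiplies $\gamma_v$ by $\rec_v(c)$. Hence it multiplies
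$\Xi$ by $\prod_v\rec_v(p^m)=1$. Such $\beta$ are dense in $\Gal(\Q_p^{\rm ab}/\Q_p)$.
\end{pf}

\section{The Integrality of $\SKk$}\label{sec:int}
\begin{thm}\label{thm:main}
Let $k$ be totally real and let $p$ be an odd prime that splits completely in $k$. Then
$\SKk\subset p^{\delta(K/k)}\Z_pG$ for every finite abelian extension $K$ of $k$.
\end{thm}
For $k\subset F\subset K$, the action of $\Gal(F/k)$ on $\mu(F)$ gives a homomorphism of
$\Zb$-algebras
\[
\kappa_F:\Zb\Gal(F/k)\longrightarrow\Zb/w_F\Zb .
\]
Let $\cA_F$ be its kernel, which is the whole ring if $p\nmid w_F$. The restriction map $\pi_F$
from the group-ring of $G$ to that of $\Gal(F/k)$ sends $\cA_K$ into $\cA_F$. We shall deduce the
theorem from two claims. The first is local, and the second is the $p$-part
of~(\ref{eq:classical}).

\begin{claim}\label{claim:local}
If $v=\fp_i$ divides $\ff$ then $\gamma_v\lambda_i(u)\in\cA_KP_v+\Zb G\,\nu_v$ for all
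$u\in U_p(K)$.
\end{claim}
\begin{claim}\label{claim:global}
If $k\subset F\subset K$ then $\cA_F\,\Theta_{F/k}(0)\subset\Zb\Gal(F/k)$.
\end{claim}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:rat} it is enough to show that $\Xi\in p^{\delta(K/k)}\Zb G$. Let $S$ be
the set of primes dividing $\ff$. If $v\notin S$ then $\gamma_v\in G$. If $\fp_i\notin S$ then
$M_i/\Q_p$ is unramified, so $\lambda_i(u_i)\in p\Zb G$. This accounts for the factor
$p^{\delta(K/k)}$. If $v\in S$ and $v\nmid p$ then $\gamma_v\in\Zb G\,P_v+\Zb G\,\nu_v$
by~(\ref{eq:gammav}), since $|T_v|$ divides $[\cO_v^\times:V_v]$. By Claim~\ref{claim:local}, the
remaining factors of $\Xi$ therefore have product
\[
\Omega(0)\prod_{v\in S}(\alpha_vP_v+\beta_v\nu_v),\qquad
\text{with $\alpha_v,\beta_v\in\Zb G$, and $\alpha_v\in\cA_K$ if $v|p$.}
\]
Multiplying out, it suffices to show for each $J\subset S$ that
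\begin{equation}\label{eq:term}
\theta_J\prod_{v\in J}\nu_v\in\Zb G,\qquad\text{where}\quad
\theta_J:=\Omega(0)\prod_{v\in S\setminus J}\alpha_vP_v .
\end{equation}
Let $T$ be the group generated by the $T_v$ for $v\in J$, let $\nu_T$ be the sum of its elements
and let $F=K^T$. Then $\prod_{v\in J}\nu_v$ is an integer multiple of $\nu_T$, and the coefficients
of $\theta_J\nu_T$ are those of $\pi_F(\theta_J)$. As $F/k$ is unramified at the primes outside
$S\setminus J$, a comparison of Euler products gives
\[
\pi_F(\theta_J)=\Theta_{F/k}(0)\prod_{v\in S\setminus J}\pi_F(\alpha_v)
\prod_{\substack{v\in S\setminus J\\ v\text{ unramified in }F}}(1-\pi_F(\sigma_v)\inv).
\]
The first product lies in $\cA_F$. Indeed, this is automatic if $p\nmid w_F$. If $p|w_F$ then
$\fp_1$ ramifies in $k(\mu_p)\subset F$, so $\fp_1\in S\setminus J$, and $\alpha_{\fp_1}\in\cA_K$.
Thus~(\ref{eq:term}) follows from Claim~\ref{claim:global}.
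\end{pf}

We prepare for Claim~\ref{claim:local} with the identity between Gauss sums. Let $n\geq1$, let
$H/\Q_p$ be finite and unramified, and put $L=H(\mu_{p^n})$. Then
$\Gamma:=\Gal(L/\Q_p)=\langle\phi\rangle\times\Delta$. Here $\phi$ is the Frobenius on $H$ and fixes
$\mu_{p^n}$, while the inertia group $\Delta$ consists of the automorphisms $[a]$, for
$a\in(\Z/p^n\Z)^\times$, which fix $H$ and raise $\mu_{p^n}$ to the power $a$. Sums over $a$ will
run over $(\Z/p^n\Z)^\times$. For $1\leq m\leq n$ write $\zeta_m=\be(1/p^m)$ and define, in
$\Qb\Gamma$,
\[
Y_m^{\pm}:=\sum_a\zeta_m^{\pm a}[a]^{\pm1},\qquad
\nu^{(m)}:=\sum_{a\equiv1\ (p^m)}[a],\qquad
\nu:=\sum_a[a],\qquad P:=1-\phi\inv\frac{\nu}{|\Delta|}.
\]
Finally, for $1\leq r\leq n$, put
\[
\gamma:=p^{-n}\Bigl(P\sum_{m=1}^n\phi^mY_m^++\nu\Bigr),\qquad
W_r:=\sum_{m=1}^r(\phi/p)^{r-m}(Y_m^--\nu).
\]

\begin{lemma}\label{lemma:gauss}
We have $\gamma W_r=\phi^r\nu^{(r)}P-\nu$.
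\end{lemma}
\begin{pf}
Apply a character $\chi$ of $\Gamma$ and put $z=\chi(\phi)/p$. Suppose first that $\chi|_\Delta$
has conductor $p^f>1$, so that $\chi(\nu)=0$ and $\chi(P)=1$. By the standard evaluation of Gauss
sums, $\chi(Y_m^\pm)=0$ for $m\neq f$, and $\chi(Y_f^+)\chi(Y_f^-)=p^{2(n-f)}p^f$. Hence both
sides give $p^nz^r$ if $f\leq r$, and $0$ if $f>r$.

Now suppose that $\chi|_\Delta$ is trivial. Then $\chi(\nu)=p^n-p^{n-1}$, and $\chi(Y_m^\pm)$ is
$-p^{n-1}$ for $m=1$ and $0$ for $m>1$. Thus $\chi(\gamma)=1-z$ and
\begin{align*}
\chi(\gamma W_r)&=-(1-z)\bigl(p^{n-1}z^{r-1}+\chi(\nu)(1+z+\ldots+z^{r-1})\bigr)\\
&=p^nz^r-p^{n-1}z^{r-1}-\chi(\nu).
\end{align*}
This is also the value of $\chi$ on $\phi^r\nu^{(r)}P-\nu$.
\end{pf}

\begin{pf}[Proof of Claim~\ref{claim:local}]
Put $n=n_v\geq1$. The abelian extension $M_i/\Q_p$ has conductor $p^n$, so it lies in
$L=H(\mu_{p^n})$ for a suitable $H$. Moreover $L/M_i$ is at most tamely ramified. Otherwise its
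inertia group would contain the unique subgroup of order $p$ of the cyclic group $\Delta$, and the
conductor of $M_i$ would divide $p^{n-1}$. Consequently every principal unit of $M_i$ is the norm of
a principal unit of $L$ (see~\cite[Ch.~V]{Se}).

Let $\iota:\Qb\Gamma\to\Qb G$ be induced by the restriction $\Gamma\to\Gal(M_i/\Q_p)\subset G$.
Split the sum defining $\lambda_i(u)$ into cosets of $\Gal(M_i/\Q_p)$, and write the units of $M_i$
that occur as roots of unity times norms. This expresses $\lambda_i(u)$ as a $\Z G$-combination of
elements $\iota(\lambda(x))$, where $x$ is a principal unit of $L$ and
\[
\lambda(x):=\sum_{\sigma\in\Gamma}\sigma(\log_px)\,\sigma\inv .
\]
The reciprocity map of $L/\Q_p$ sends $a/p^m$ to $([a]\phi^m)\inv$ (see~\cite[Ch.~XIV, \S7]{Se}),
and $\psi_v(a/p^m)=\zeta_m^a$. Hence $\iota(\gamma)=\gamma_v$. Also $\iota(P)=P_v$ and
$\iota(\nu)\in\Z\nu_v$. Define $\kappa:\Zb\Gamma\to\Zb/p^n\Zb$ by $\phi\mapsto1$ and
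$[a]\mapsto a$. The $p$-part of $\mu(K)$ embeds equivariantly in that of $\mu(L)$, which is
$\mu_{p^n}$, so $\iota(\ker\kappa)\subset\cA_K$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\gamma\lambda(x)\in(\ker\kappa)P+\Zb\Gamma\,\nu .
\end{equation}

Since $\cO_L=\cO_H[\zeta_n\inv]$ and $\zeta_n\inv-1$ is a uniformiser, we have $x=h(\zeta_n\inv)$
for some $h\in\cO_H[X]$ with $h(1)=1$. Let $h^\phi$ be obtained by applying $\phi$ to its
coefficients. Then $h(X)^p$ and $h^\phi(X^p)$ are units of $\cO_H[[X-1]]$ that are congruent
modulo $p$, so
\[
g(X):=\frac1p\log\frac{h(X)^p}{h^\phi(X^p)}
\]
lies in $\cO_H[[X-1]]$. It satisfies $g(1)=0$ and $g'(1)=h'(1)-\phi(h'(1))$. By Weierstrass
division,
\[
g(X)\equiv\sum_{b=1}^{p^n-1}c_b(X^b-1)\pmod{X^{p^n}-1}\qquad\text{with }c_b\in\cO_H .
\]
Differentiating at $X=1$ and taking traces, we find
\begin{equation}\label{eq:trace}
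\sum_bb\Tr_{H/\Q_p}(c_b)\equiv\Tr_{H/\Q_p}(g'(1))=0\pmod{p^n}.
\end{equation}
For $\xi\in\mu_{p^n}$ we have $g(\xi)=\log_ph(\xi)-p\inv\phi(\log_ph(\xi^p))$. By telescoping,
\begin{equation}\label{eq:log}
\log_px=\sum_{t=0}^{n-1}p^{-t}\phi^t\bigl(g(\zeta_n^{-p^t})\bigr)
=\sum_b\sum_{t=0}^{n-1}p^{-t}\phi^t(c_b)\,(\zeta_n^{-bp^t}-1).
\end{equation}
Write $b=b'p^{n-r(b)}$ with $p\nmid b'$, and put
$\rho_b:=\sum_{\sigma\in\langle\phi\rangle}\sigma(c_b)\sigma\inv\in\Zb\Gamma$. The term $(b,t)$
of~(\ref{eq:log}) vanishes if $t\geq r(b)$. Otherwise it contributes
$\rho_b[b'](\phi/p)^t(Y^-_{r(b)-t}-\nu)$ to $\lambda(x)$. Hence
$\lambda(x)=\sum_b\rho_b[b']W_{r(b)}$, and Lemma~\ref{lemma:gauss} gives
\[
\gamma\lambda(x)=\alpha P-\Bigl(\sum_b\rho_b\Bigr)\nu,\qquad\text{where}\quad
\alpha:=\sum_b\rho_b[b']\phi^{r(b)}\nu^{(r(b))}\in\Zb\Gamma .
\]
As $p$ is odd, $\kappa(\nu^{(r)})\equiv\sum_{0\leq t<p^{n-r}}(1+tp^r)\equiv p^{n-r}$ modulo $p^n$.
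So $\kappa(\alpha)$ is the class of $\sum_bb\Tr_{H/\Q_p}(c_b)$, which is zero by~(\ref{eq:trace}).
This proves~(\ref{eq:goal}).
\end{pf}

For a reader who accepts~(\ref{eq:classical}), the proof of Theorem~\ref{thm:main} is now complete.
We recall how Claim~\ref{claim:global} follows, by the method of Cassou-Nogu\`es~\cite{CN}, from two
results of Shintani~\cite[Props.~4 and~1]{Sh}. By a \emph{cone} we mean a set
$\sum_{l=1}^r\Q_{>0}y_l$ whose generators $y_l\in k$ are totally positive and linearly independent
over $\Q$.
\begin{enumerate}
\item[(a)] A subgroup of finite index in the totally positive units, acting on the totally positive
elements of $k$, has a fundamental domain that is a finite disjoint union of cones.
\item[(b)] If $x$ lies in the cone generated by $y_1,\ldots,y_r$ and $\xi_1,\ldots,\xi_r$ are roots
of unity different from $1$, then
$\sum_{m_1,\ldots,m_r\geq0}\xi_1^{m_1}\cdots\xi_r^{m_r}N_{k/\Q}(x+\sum_lm_ly_l)^{-s}$
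continues meromorphically to $\C$ and takes the value $\prod_l(1-\xi_l)\inv$ at $s=0$.
\end{enumerate}

\begin{pf}[Proof of Claim~\ref{claim:global}]
Let $\fg$ be the finite part of the conductor of $F/k$. Let $\fa$ run through integral
representatives, prime to $\fg$, of the narrow ray-classes modulo $\fg$. Take a domain
$\mathcal F$ as in~(a) for the totally positive units congruent to $1$ modulo $\fg$, and scale the
generators $y_l$ of its cones to lie in $\fg$. Each integral ideal prime to $\fg$ is then uniquely
of the form $x\fa$ with $x\in X_\fa:=\mathcal F\cap(1+\fg\fa\inv)$. Moreover $X_\fa$ is a finite
disjoint union of sets $x+\sum_l\Z_{\geq0}y_l$ as in~(b).

Let $\fq$ be an ideal of prime norm $\ell$ which divides none of $pw_F\fg$, the $\fa$ and the
$y_l$. Let $\xi$ run over the non-trivial characters of $\fa\inv/\fq\fa\inv\cong\Z/\ell\Z$. Then
$\sum_\xi\xi(x)$ is $\ell-1$ if $\fq|x\fa$ and $-1$ otherwise. With Artin symbols taken in
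$\Gal(F/k)$, it follows that
\[
(\ell^{1-s}\sigma_\fq\inv-1)\Theta_{F/k}(s)
=\sum_\fa N\fa^{-s}\sigma_\fa\inv\sum_\xi\sum_{x\in X_\fa}\xi(x)N_{k/\Q}(x)^{-s}.
\]
Each $\xi(y_l)$ has order $\ell\neq p$, so $1-\xi(y_l)\in\Zb^\times$. By~(b), therefore,
$\sigma_\fq-N\fq$ lies in the ideal $\mathcal I$ of those $\alpha\in\Zb\Gal(F/k)$ for which
$\alpha\Theta_{F/k}(0)$ has coefficients in $\Zb$.

The primes $\fq$ allowed here have density $1$. By Chebotarev's theorem one of them splits
completely in $F$ but not in $F(\mu_{pw_F})$. For this one, $(N\fq-1)/w_F$ is an integer prime to
$p$, so $w_F\in\mathcal I$. Likewise every $\sigma\in\Gal(F/k)$ is some $\sigma_\fq$, and so is
congruent modulo $\mathcal I$ to the integer $N\fq$, which represents $\kappa_F(\sigma)$. Hence
$\cA_F=\ker\kappa_F\subset\mathcal I$.
\end{pf}

\section{Remarks}\label{sec:rem}
\subsection{A Question of Solomon}
In~\cite[\S5.2]{So1} Solomon asks whether his theorem can be deduced from~(\ref{eq:classical}). He
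shows that the obvious attempt fails: if $\Phi_{K/k}(0)$ is written as a sum over the divisors of
$\ff$, the corresponding terms of $\sKk$ can have arbitrarily large denominators. In our notation,
that decomposition cuts each $\gamma_v$ into pieces according to $\ord_vx$ in~(\ref{eq:gammav}).
The proof above does deduce the theorem from~(\ref{eq:classical}), by keeping $\gamma_v$ whole
until it has been multiplied by the logarithm. The denominators then cancel locally, in
Lemma~\ref{lemma:gauss}. This step needs $k_v=\Q_p$, and we make no claim about primes $p$ that do
not split completely.

\subsection{Comparison with the Stickelberger Ideal}
The proof gives a little more than Theorem~\ref{thm:main}. For $k\subset F\subset K$, let
$\tilde\nu_F$ be the linear map sending an element of $\Gal(F/k)$ to the sum of its preimages in
$G$. Each element in~(\ref{eq:term}) lies in $\tilde\nu_F(\cA_F\Theta_{F/k}(0))$ for some $F$, and
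$\cA_F$ is the $\Zb$-span of the annihilator of $\mu(F)$ in $\Z\Gal(F/k)$. A finitely generated
$\Z_p$-submodule of $\Q_pG$ is the intersection of its $\Zb$-span with $\Q_pG$. Hence
\[
p^{-\delta(K/k)}\SKk\ \subset\ \sum_{k\subset F\subset K}
\Z_p\,\tilde\nu_F\bigl(\ann_{\Z\Gal(F/k)}(\mu(F))\,\Theta_{F/k}(0)\bigr).
\]
The right-hand side is a Stickelberger ideal of the kind considered by Sinnott.

\end{document}
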